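\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\Em}{\mathcal{E}}
\newcommand{\pf}{\noindent\textbf{Proof.\ \ }}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{\textbf{Embedding theorems for linear and nonlinear reservoir systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A contracting reservoir driven by scalar observations of a diffeomorphism of a compact $q$-manifold represents that diffeomorphism through a generalized synchronization. This paper studies when that map is an embedding. For every $C^2$ diffeomorphism and every reachable linear reservoir of dimension at least $2q+1$, the observations that yield an embedding are open and dense among the observable ones, provided that the spectral radius lies below an explicit threshold. Nothing is assumed about periodic points, and neither the dimension nor the threshold can be improved. We also prove a generic embedding theorem in dimension $2q+1$ for real analytic nonlinear reservoirs, driven by diffeomorphisms with countably many periodic points. It establishes the embedding conjecture of Hart, Hook, and Dawes for echo state networks with an analytic activation, such as $\tanh$, and generic dynamics.
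\end{abstract}

\section{Introduction}

The method of delays reconstructs a dynamical system from one scalar time series. It rests on the following theorem of Takens \cite{Take81}, which we quote in the version proved by Huke \cite{Huke06}. Throughout, $M$ is a compact smooth manifold without boundary of dimension $q\geq 1$.

\begin{theorem}[Takens]\label{takens}
Suppose that $\phi\in\Diff^2(M)$ has finitely many points of period at most $2q$, and that at each such point $m$, of period $p$, the eigenvalues of $T_m\phi^p$ are simple. Then $(\omega,\omega\circ\phi,\ldots,\omega\circ\phi^{2q})$ is an embedding for an open and dense set of $\omega\in C^1(M,\R)$.
\end{theorem}

Reservoir computing \cite{Jaeg04} replaces the delay line by a driven system $x_t=F(x_{t-1},\omega(\phi^t m))$ with state map $F:\R^N\times\R\to\R^N$. If $F$ contracts in $x$, the states approach $f_\omega(\phi^t m)$, where $f_\omega:M\to\R^N$ solves
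\begin{equation}\label{gs}
f_\omega=F(f_\omega\circ\phi^{-1},\omega).
\end{equation}
This map is the \textbf{\textit{generalized synchronization}} (GS) \cite{Rulk95,Grig21}. When it is an embedding, the reservoir carries a conjugate copy of $\phi$, and the readout $\omega\circ\phi\circ f_\omega^{-1}$ predicts the next observation exactly.

Grigoryeva, Hart, and Ortega \cite[Theorem 4.5]{Grig23} proved that a random linear reservoir $F(x,z)=Ax+\bC z$, suitably rescaled, almost surely gives an embedding for generic $\omega$. They assume that $\phi$ has \emph{finitely many periodic orbits in total}, all with simple eigenvalues, and that $N$ exceeds both $2q$ and the least common multiple of the periods. The first assumption excludes every system with a horseshoe. It is not generic, since the Kupka--Smale Theorem gives finiteness only for each period separately.

Less is known for nonlinear reservoirs. Hart, Hook, and Dawes \cite[Conjecture 2.3.4]{Hart20} conjectured that an \emph{echo state network} (ESN) $F(x,z)=\sigma(Ax+\bC z+b)$ with $N>2q$, generic weights, and $\|A\|_2<\min\{1,1/\|T\phi^{-1}\|_\infty\}$ gives an embedding, possibly under further hypotheses on $\phi$. They proved this with positive probability (see also the survey \cite{Jala26}), and identified the density of the successful triples $(A,\bC,\omega)$ as the missing step. Hart \cite{Hart25} treats state maps that are generic in an infinite-dimensional space of $C^1$ maps, again with finitely many periodic orbits. A statement of that kind does not decide the question for a finite-dimensional family such as the ESNs.

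A parallel literature concerns Kazantzis--Kravaris--Luenberger (KKL) observers; see \cite{Bizy26} for a comparison. If the past observations distinguish points, then almost every sufficiently stable linear filter gives an injective synchronization. This was shown with $q+1$ complex eigenvalues in continuous time \cite{Andr06} and in discrete time \cite{Briv19}, and with real dimension $2q+1$ in continuous time \cite{Briv23}. The nonlinear result \cite{Pach24} covers fast filters in parallel.

To describe our results, put
\begin{equation}\label{L}
L:=\lim_{n\to\infty}\|T\phi^{-n}\|_\infty^{1/n}\leq\|T\phi^{-1}\|_\infty .
\end{equation}
Call $\omega$ \emph{observable} if its past values distinguish points and tangent vectors. This is necessary for an embedding, whatever the size of the reservoir.

\emph{Our first main result, Theorem \ref{linear}, states that for every $\phi\in\Diff^2(M)$ and every reachable linear reservoir with $N\geq 2q+1$ and spectral radius $\rho(A)<1/L$, the GS is an embedding for an open and dense subset of the observable $\omega\in C^1(M,\R)$. If $1/L\leq\rho(A)<1$, then the GS is generically not even $C^1$.}

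\emph{Our second main result, Theorem \ref{nonlinear}, states that if $\phi$ has countably many periodic points and admits an observable function, then generic observations give an embedding for every analytic, submersive, sufficiently contracting reservoir with $N\geq 2q+1$ and one reachable equilibrium.}

For instance, the network $\tanh(Ax+\bC z)$ qualifies as soon as $(A,\bC)$ is reachable and $\|A\|_2<1/L$. The hypotheses on $\phi$ in the second result hold for generic diffeomorphisms, and Corollary \ref{esn} deduces the conjecture of \cite{Hart20} for these systems and all analytic activations. Both theorems are proved in every $C^r$ topology, with $L^r$ in place of $L$. The conjecture also allows activations that are merely $C^1$, and we do not settle that case. Nor do we know whether, for ESNs, countability can be replaced by the hypotheses of Theorem \ref{takens}.

Section \ref{prelim} introduces the notation and the basic properties of the GS. Section \ref{seclin} treats linear reservoirs, and Section \ref{secnonlin} treats nonlinear reservoirs and ESNs. The appendices contain a standard regularity proof and two lemmas on analytic functions.

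\section{Definitions and preliminary discussion}\label{prelim}

Fix an integer $r\geq1$ and a smooth Riemannian metric on $M$. We write $C^r$ for the Banach space $C^r(M,\R)$ with norm $\sum_{k\leq r}\|\nabla^k\cdot\|_\infty$. Periods are always minimal periods. The limit \eqref{L} exists by submultiplicativity and does not depend on the metric. We have $L\geq1$, because a diffeomorphism of $M$ cannot shrink all volumes. For $\phi\in\Diff^r(M)$, set
\[
U\omega:=\omega\circ\phi^{-1},\qquad \Phi^K_\omega:=(\omega,U\omega,\ldots,U^{K-1}\omega)^\top .
\]
The operator $U$ is bounded on $C^r$ and is an isometry of $C^0$.

A function $\omega\in C^r$ is \textbf{\textit{observable}} if both of the following hold:
\begin{itemize}
\item for all $m\neq m'$ there is $j\geq0$ with $U^j\omega(m)\neq U^j\omega(m')$;
\item for every nonzero $v\in TM$ there is $j\geq0$ with $D(U^j\omega)v\neq0$.
\end{itemize}
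We denote by $\Ob^r$ the set of observable functions in $C^r$, and by $\Em^r_F$ the set of $\omega\in C^r$ for which $f_\omega$ is a $C^r$ embedding. Since $M$ is compact, embeddings are the same as injective immersions, and they form an open set in the $C^1$ topology \cite[Chapter 2]{Hirs76}.

A smooth state map $F$ is \textbf{\textit{$r$-contracting}} if, for some norm on $\R^N$, the number $\kappa:=\sup\|D_xF\|$ satisfies $\kappa L^r<1$. For $F(x,z)=Ax+\bC z$ this is equivalent to $\rho(A)L^r<1$. Under the weaker condition $\rho(A)<1$, the linear GS still exists for every $\omega\in C^0$, and it is given by
\begin{equation}\label{series}
f_\omega=\sum_{j\geq0}A^j\bC\,U^j\omega .
\end{equation}
The pair $(A,\bC)$ is \textbf{\textit{reachable}} if $\bC,A\bC,\ldots,A^{N-1}\bC$ are linearly independent.

\begin{proposition}\label{basic}
Let $\phi\in\Diff^r(M)$ and let $F$ be $r$-contracting.
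\begin{description}
\item[(i)] For $\omega\in C^r$, equation \eqref{gs} has a unique continuous solution $f_\omega$. It is the $C^r$ limit of the sequence $g_0=0$, $g_{n+1}=F(g_n\circ\phi^{-1},\omega)$. It depends continuously in $C^r(M,\R^N)$ on $\omega$, jointly with any parameters on which $F$ depends smoothly, as long as the bound $\kappa$ is maintained.
\item[(ii)] The sets $\Em^r_F$ and $\Ob^r$ are open in $C^r$, and $\Em^r_F\subset\Ob^r$.
\end{description}
\end{proposition}

\pf Part (i) is proved in Appendix \ref{appreg}, and it implies that $\Em^r_F$ is open. Each $g_n$ is a smooth function of $\Phi^n_\omega$. Hence two points with the same past observations have the same image under $f_\omega$, and a vector annihilated by all the $D(U^j\omega)$ is annihilated by $Df_\omega$. This proves the inclusion.

Let $\omega\in\Ob^r$. By compactness of the unit tangent bundle, $\Phi^K_\omega$ is an immersion for some $K$. It then separates the pairs of distinct points in an open neighborhood of the diagonal of $M\times M$. The complement of that neighborhood is compact, so $\Phi^K_\omega$ is an embedding for a larger $K$. This persists when $\omega$ is perturbed, and it implies observability. \quad$\blacksquare$

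\section{Linear reservoir embeddings}\label{seclin}

The main statement of this section is the following.

\begin{theorem}[Linear reservoir embeddings]\label{linear}
Let $\phi\in\Diff^{\max\{r,2\}}(M)$ be arbitrary. Let $F(x,z)=Ax+\bC z$, where $(A,\bC)$ is reachable, $\rho(A)<1$, and $N\geq2q+1$.
\begin{description}
\item[(i)] If $\rho(A)L^r<1$, then $\Em^r_F$ is an open and dense subset of $\Ob^r$.
\item[(ii)] If $\rho(A)L^r\geq1$, then the set of $\omega\in C^r$ for which $f_\omega$ is of class $C^r$ is meagre in $C^r$.
\end{description}
\end{theorem}

\paragraph{About the hypotheses of the theorem.}
Reachability is invariant under rescaling. By Lemma \ref{atomless}, it holds almost surely when the entries of $A$ and $\bC$ are independent with atomless laws. Thus the theorem applies to the random reservoirs of \cite{Grig23} and identifies exactly which rescalings work. If $(A,\bC)$ is not reachable, then $f_\omega$ takes values in the span of the vectors $A^j\bC$, and the theorem applies to the restricted system when this span has dimension at least $2q+1$. The set $\Ob^r$ cannot be enlarged, by Proposition \ref{basic}. The bound on $N$ is shown to be optimal after Lemma \ref{factor}. That slowly contracting filters can destroy smoothness is well known \cite{Badi88,Hunt97}; part (ii) locates the threshold for every $\phi$.

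\paragraph{Relation with Takens' Theorem.}
Under the hypotheses of Theorem \ref{takens}, the set $\Ob^1$ is dense in $C^1$. Every reachable reservoir with $N\geq2q+1$ and $\rho(A)L<1$ then embeds $M$ for generic $\omega\in C^1$. In the other direction, take for $A$ the lower shift matrix and for $\bC$ the first basis vector, so that $f_\omega=\Phi^N_\omega$. Part (i) becomes a Takens theorem with no condition on periodic points: \emph{if some number of delays of $\omega$ embeds $M$, then $2q+1$ delays do so after an arbitrarily small perturbation of $\omega$.} Earlier results on filtered delay maps \cite{Saue91,Broo92} concern filters with finite impulse response.

\paragraph{Proof of the Theorem.}
We first express the GS as a delay map. We then prove an almost-everywhere statement for a fixed observation, and use it to obtain (i). The last step proves (ii).

\step{Step 1. Reduction to a delay map.} The next lemma is the controller canonical form of linear systems theory \cite{Sont98a}, written in terms of $U$. Put $\pi_A(\lambda):=\det(\mathbb I-\lambda A)=\sum_{k=0}^Nc_k\lambda^k$, so that $c_0=1$.

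\begin{lemma}\label{factor}
Let $\phi\in\Diff^r(M)$, and let $(A,\bC)$ be reachable with $\rho(A)<1$ and $N$ arbitrary. Then $\pi_A(U)$ is an automorphism of $C^0$, and there is an invertible matrix $Q$ such that
\begin{equation}\label{key}
f_{\pi_A(U)\eta}=Q\,\Phi^N_\eta\qquad\text{for all }\eta\in C^0 .
\end{equation}
If $\rho(A)L^r<1$, then $\pi_A(U)$ is also an automorphism of $C^r$.
\end{lemma}

\pf We have $\pi_A(U)=\prod_i(\mathbb I-\lambda_iU)$, where the $\lambda_i$ are the eigenvalues of $A$. Each factor is invertible on $C^0(M,\mathbb C)$ by a Neumann series. By \eqref{series},
\[
f_{\pi_A(U)\eta}=\sum_{n\geq0}Q_n\,U^n\eta,\qquad Q_n:=\sum_{k=0}^{\min\{n,N\}}c_kA^{n-k}\bC .
\]
The Cayley--Hamilton Theorem gives $Q_n=0$ for $n\geq N$. The vectors $Q_0,\ldots,Q_{N-1}$ arise from $\bC,\ldots,A^{N-1}\bC$ by a unitriangular transformation, so they are the columns of an invertible matrix $Q$. This proves \eqref{key}. In particular, $\pi_A(U)^{-1}\omega$ is the first component of $Q^{-1}f_\omega$, and the last assertion follows from Proposition \ref{basic}(i). \quad$\blacktriangledown$

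\medskip
The lemma shows that $N\leq2q$ is not enough, even under the hypotheses of Theorem \ref{takens}. Choose $m,m'$ such that the $2N$ points $\phi^{-j}m,\phi^{-j}m'$, $0\leq j<N$, are distinct. The germs of $\Phi^N_\eta$ at $m$ and $m'$ can then be prescribed freely, and for $N\leq 2q$ they can be made to cross transversally. The crossing persists under perturbation, so by \eqref{key} injectivity fails for an open set of observations.

\step{Step 2. A fixed observation and almost every reservoir.} The method of this step, and the injectivity it yields, come from KKL theory \cite{Andr06,Briv19,Briv23}. We apply it to tangent vectors as well as to pairs of points.

\begin{lemma}\label{fixed}
Let $\phi\in\Diff^2(M)$, $\omega\in\Ob^2$, and $N\geq2q+1$. For Lebesgue almost every $(A,\bC)$ with $\rho(A)L^2<1$, the GS $f_\omega$ is an embedding.
\end{lemma}

\pf Let $\gamma(m,\lambda):=\sum_j\lambda^jU^j\omega(m)$. Apply Proposition \ref{basic}(i) to the scalar reservoirs $\lambda x+z$. It shows that $\gamma$ is a power series with coefficients in $C^2$ and radius of convergence at least $L^{-2}$. Consider
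\[
h((m,m'),\lambda):=\gamma(m,\lambda)-\gamma(m',\lambda),\qquad h'(v,\lambda):=D_m\gamma(m,\lambda)\,v,
\]
for $m\neq m'$ and for $0\neq v\in T_mM$. In both cases the first argument ranges over a manifold of dimension $2q$. These functions and all their $\lambda$-derivatives are $C^1$. By observability, neither function vanishes identically in $\lambda$ for any value of the first argument.

Write $N=n_1+2n_2$. Apply Lemma \ref{count} to $h$, and then to $h'$, with $n_1$ real and $n_2$ complex variables $\lambda_i$ of modulus less than $L^{-2}$. Since $N>2q$, the map $(\gamma(\cdot,\lambda_i))_i:M\to\R^{n_1}\times\mathbb C^{n_2}$ is an embedding for almost every $(\lambda_i)_i$.

Almost every pair $(A,\bC)$ is reachable and has simple spectrum. Near such an $A$, list the real eigenvalues and one eigenvalue from each conjugate pair. This defines a submersion into some $\R^{n_1}\times\mathbb C^{n_2}$, and preimages of null sets under a submersion are null. Finally, if $w_i$ is a left eigenvector for $\lambda_i$, then $w_i\bC\neq0$ by reachability, and $w_if_\omega=(w_i\bC)\,\gamma(\cdot,\lambda_i)$. So $f_\omega$ is an embedding whenever $(\gamma(\cdot,\lambda_i))_i$ is one. \quad$\blacktriangledown$

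\step{Step 3. Proof of (i).} Let $\mathcal T$ be the set of $\eta\in C^r$ for which $\Phi^N_\eta$ is an embedding. We claim that $\mathcal T$ is dense in $\Ob^r$. Since $\Ob^r$ is open, it suffices to approximate an observable $\omega$ of class $C^{\max\{r,2\}}$. Lemma \ref{fixed} provides reachable pairs $(A_k,\bC_k)$, with $A_k\to0$, whose GSs for $\omega$ are embeddings. By \eqref{key}, the functions $\eta_k:=\pi_{A_k}(U)^{-1}\omega$ belong to $\mathcal T$ for large $k$. Moreover $\pi_{A_k}(U)\to\mathbb I$ in the operator norm of $C^r$, so $\eta_k\to\omega$. This proves the claim.

Now return to the given pair $(A,\bC)$ and let $\omega\in\Ob^r$. By Lemma \ref{factor}, $\eta:=\pi_A(U)^{-1}\omega$ lies in $C^r$. It is observable, because each $U^j\omega$ is a finite linear combination of the functions $U^k\eta$, $k\geq0$. Hence $\eta$ is a limit of elements of $\mathcal T$, and $\omega$ is a limit of elements of $\pi_A(U)\mathcal T=\Em^r_F$. Openness was shown in Proposition \ref{basic}.

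\step{Step 4. Proof of (ii).} By \eqref{key}, the set in question is $\pi_A(U)C^r$. The range of a bounded operator between Banach spaces is either meagre or the whole space. Suppose that it is the whole space. Then $\pi_A(U)$ is bijective on $C^r(M,\mathbb C)$, and so are its commuting factors. In particular $\mathbb I-\lambda U$ is invertible for an eigenvalue $\lambda$ of modulus $\rho(A)$. Invertibility is an open condition, so after moving $\lambda$ slightly we may assume that
\begin{equation}\label{contra}
|\lambda|<1<|\lambda|L^r
\end{equation}
and that $S:=(\mathbb I-\lambda U)^{-1}$ is bounded on $C^r(M,\mathbb C)$. Note that $S\omega=\sum_j\lambda^jU^j\omega$, with uniform convergence.

Fix $\psi\in C_c^\infty(\R^q)$ with $\psi(\xi)=\xi_1^r$ near $0$. Given $m\in M$ and $n\geq0$, let $\tau:=\|T_m\phi^{-n}\|$ and choose a unit vector $v$ at which this norm is attained. Take normal coordinates $\xi$ at $\phi^{-n}m$ in which $T_m\phi^{-n}v=\tau e_1$. For small $\varepsilon$, put $\omega_\varepsilon(\xi):=\varepsilon^r\psi(\xi/\varepsilon)$, extended by zero. Then $\|\omega_\varepsilon\|_{C^r}\leq c$, with $c$ independent of $m$, $n$, and $\varepsilon$. Consequently the function
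\[
G_\varepsilon(t):=\varepsilon^{-r}(S\omega_\varepsilon)(\exp_m(\varepsilon tv))=\sum_{j\geq0}\lambda^j\varepsilon^{-r}\omega_\varepsilon\big(\phi^{-j}\exp_m(\varepsilon tv)\big)
\]
satisfies $|G_\varepsilon^{(r)}|\leq c\|S\|$. The $j$th term of the series is bounded by $|\lambda|^j\|\psi\|_\infty$. For fixed $t$, it vanishes for small $\varepsilon$ unless $\phi^{-j}m=\phi^{-n}m$.

If $m$ is not periodic, dominated convergence gives $G_\varepsilon(t)\to\lambda^n\tau^rt^r$ for small $t$. If $m$ has period $p$, if $\phi^p$ is the identity near $m$, and if $n<p$, then the limit is $(1-\lambda^p)^{-1}\lambda^n\tau^rt^r$. Taking $r$th finite differences in $t$, we obtain in both cases
\begin{equation}\label{growth}
|\lambda|^n\,\|T_m\phi^{-n}\|^r\leq2c\|S\| .
\end{equation}
In the periodic case this extends to $n\geq p$, because $T_m\phi^{-p}=\mathbb I$ and $|\lambda|<1$.

Every point not covered by these two cases lies on the boundary of one of the closed sets $\mathrm{Fix}(\phi^p)$. Such points form a meagre set, so by continuity \eqref{growth} holds on all of $M$. Hence $|\lambda|L^r\leq1$, which contradicts \eqref{contra}. \quad$\blacksquare$

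\section{Nonlinear reservoir embeddings}\label{secnonlin}

The identity \eqref{key} is not available for a nonlinear state map. We replace it by a local construction: a change of the input steers the state to a prescribed nearby value, and a second change steers it back to its original trajectory. The resulting theorem is again deterministic.

\begin{theorem}[Nonlinear reservoir embeddings]\label{nonlinear}
Let $\phi\in\Diff^r(M)$ have at most countably many periodic points. Let $F:\R^N\times\R\to\R^N$ be real analytic and $r$-contracting, with $N\geq2q+1$. Suppose that:
\begin{description}
\item[(H1)] $F$ is a submersion.
\item[(H2)] There is $(x_*,z_*)$ with $F(x_*,z_*)=x_*$ at which the pair $(A_*,\bC_*):=(D_xF,D_zF)$ is reachable.
\end{description}
Then the following statements are equivalent:
\begin{description}
\item[(a)] $\Em^r_F$ is open and dense in $C^r$.
\item[(b)] $\Ob^r$ is not empty.
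\item[(c)] At each periodic point $m$, of period $p$, every complex eigenvalue of $T_m\phi^p$ has geometric multiplicity at most $p$.
\end{description}
\end{theorem}

\paragraph{About the hypotheses of the theorem.}
By the Kupka--Smale Theorem \cite{Kupk63,Smal63}, a generic $C^r$ diffeomorphism has only hyperbolic periodic points, hence finitely many of each period. Condition (c) is automatic for $p\geq q$. For the finitely many orbits of smaller period, it is achieved by a small perturbation that makes the eigenvalues simple, and it then persists. The hypotheses on $\phi$ are therefore generic. Reachable linear systems satisfy (H1) and (H2), so the case $r=2$ contains \cite[Theorem 4.5]{Grig23}.

In contrast with the linear case, some restriction on the periodic points is needed. Take $F(x,z)=Ax+\bC\sin z$, with $(A,\bC)$ reachable and $A$ small and invertible. Let $\phi$ be a circle diffeomorphism whose fixed point set is a closed arc $I$. Let $\omega$ have nonzero derivative on $I$, with $\omega(I)\supset[-1,7]$. Every backward orbit converges to a point of $I$, so $\omega$ is observable. However, every nearby observation takes the values $0$ and $2\pi$ at two fixed points, and the GS vanishes at both. Thus $\Em^r_F$ is not dense in $\Ob^r$. Analyticity cannot be weakened to smoothness either, as one sees by replacing $\sin$ with a nonconstant smooth function that is constant on an interval.

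\paragraph{Proof of the Theorem.}
Proposition \ref{basic} shows that (a) implies (b). Let $m$ have period $p$ and put $T:=T_m\phi^{-p}$. Then
\begin{equation}\label{percov}
D(U^{kp+j}\omega)(m)=D(U^j\omega)(m)\,T^k .
\end{equation}
A complex eigenspace of $T$ of dimension greater than $p$ contains a nonzero vector annihilated by $D(U^j\omega)(m)$ for $0\leq j<p$. By \eqref{percov}, its real and imaginary parts are annihilated for all $j\geq 0$, so $\omega$ is not observable. Hence (b) implies (c).

We now assume (c) and prove in four steps that $\Em^r_F$ is dense. Let $E_K(x,u)$ be the state reached from $x$ after the inputs $u=(u_1,\ldots,u_K)$. With $u^K_\omega(m):=(\omega(\phi^{1-K}m),\ldots,\omega(m))$, equation \eqref{gs} gives
\begin{equation}\label{window}
f_\omega(m)=E_K\big(f_\omega(\phi^{-K}m),u^K_\omega(m)\big).
\end{equation}
We say that $\omega$ \emph{steers at $m$ in $K$ steps} if $D_uE_K$ is surjective at the argument appearing in \eqref{window}. This condition is open in $(\omega,m)$, and it is preserved when $K$ increases. By (H1) and the chain rule,
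\begin{equation}\label{propagate}
\text{if $\omega$ steers at $m$ in $K$ steps, then it steers at $\phi(m)$ in $K+1$ steps.}
\end{equation}
Let $\mathcal R_K\subset C^r$ be the open set of functions that steer in $K$ steps at every point of $M$.

\step{Step 1. Periodic points.}

\begin{lemma}\label{periodic}
Let $m\neq m'$ be periodic points. Each of the following holds for an open and dense set of $\omega\in C^r$:
\begin{description}
\item[(i)] $\omega$ steers at $m$ in $N$ steps.
\item[(ii)] $f_\omega(m)\neq f_\omega(m')$.
\item[(iii)] $Df_\omega(m)$ is injective.
\end{description}
Parts (i) and (iii) do not require the existence of $m'$.
\end{lemma}

\pf Openness is clear. Let $p$ be the period of $m$. By \eqref{window}, $f_\omega(m)$ is the fixed point of the contraction $E_p(\cdot,u^p_\omega(m))$. The implicit function theorem shows that it depends analytically on the values of $\omega$ along the orbit. Differentiating \eqref{window} gives
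\begin{equation}\label{sylv}
Df_\omega(m)=D_xE_p\;Df_\omega(m)\;T+D_uE_p\;Du^p_\omega(m).
\end{equation}
The operator $Y\mapsto D_xE_p\,Y\,T$ has spectral radius at most $(\kappa L)^p<1$. Hence \eqref{sylv} determines $Df_\omega(m)$ as an analytic function of the values and differentials of $\omega$ along the orbit.

Each of the three conditions therefore says that one of finitely many functions, analytic along every affine line in $C^r$, is nonzero. To prove density it suffices to find one $\omega_1$ that satisfies the condition. Indeed, for any $\omega$ the condition then holds at $\omega+t(\omega_1-\omega)$ for all small $t\neq0$.

For (i), take $\omega_1\equiv z_*$ and use (H2).

For the other two parts, let $f^*$ denote the GS of the linear reservoir $(A_*,\bC_*)$. Lemma \ref{factor} applies to it, since $\rho(A_*)\leq\kappa$. For (ii), choose $\eta\in C^r$ with $\eta(m)\neq\eta(m')$ and put $\zeta:=\pi_{A_*}(U)\eta$. Then $f^*_\zeta(m)\neq f^*_\zeta(m')$ by \eqref{key}. At a periodic point, the $t$-derivative of $f_{z_*+t\zeta}$ at $t=0$ equals $f^*_\zeta$, because both solve the same linear periodic recursion. So $\omega_1=z_*+t\zeta$ works for small $t\neq0$.

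For (iii), observe that by (c) the map $\ell\mapsto\ell T$ on $T^*_mM$ has at most $p$ invariant factors. Hence there are covectors $\ell_0,\ldots,\ell_{p-1}$ such that the $\ell_jT^k$, $k\geq0$, span $T_m^*M$. Choose a smooth $\eta_0$ with $D(U^j\eta_0)(m)=\ell_j$ for $0\leq j<p$. By \eqref{percov}, the coefficients of the power series $\sum_j\lambda^jD(U^j\eta_0)(m)$ span $T^*_mM$, and hence so do its values on $(-L^{-r},L^{-r})$. Pick distinct $\lambda_1,\ldots,\lambda_N$ in this interval at which the values span.

The linear reservoir with matrix $\mathrm{diag}(\lambda_1,\ldots,\lambda_N)$ and input vector $(1,\ldots,1)^\top$ is reachable, and its GS for $\eta_0$ is immersive at $m$. By Lemma \ref{factor}, there is $\eta\in C^r$ such that $\Phi^N_\eta$ is immersive at $m$. By the same lemma, $f^*_\zeta$ is immersive at $m$ for $\zeta:=\pi_{A_*}(U)\eta$. Finally, take $\omega_1$ with the value $z_*$ and the same differential as $\zeta$ at each point of the orbit. Then $Df_{\omega_1}(m)$ and $Df^*_\zeta(m)$ solve the same equation \eqref{sylv}, so they are equal. \quad$\blacktriangledown$

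\step{Step 2. Generic observations steer everywhere.} The genericity of nonsingular inputs is a known theme in analytic control theory \cite{Sont98b}. Here we need it simultaneously along all the orbits of $\phi$.

\begin{lemma}\label{steer}
The set $\bigcup_K\mathcal R_K$ is dense in $C^r$.
\end{lemma}

\pf It suffices to work in the open set $\mathcal B:=\{\omega\in C^r:\|\omega\|_\infty<R\}$, for an arbitrary $R>0$. Let $W\subset\R^N$ be an open ball about $0$ of radius greater than $(1-\kappa)^{-1}\max_{|z|\leq R+1}\|F(0,z)\|$. Then $F(W\times[-R-1,R+1])\subset W$, and $f_\omega(M)\subset W$ whenever $\|\omega\|_\infty\leq R+1$.

For $n\geq N$, let $\delta(x,u)$ be the determinant of the last $N$ columns of $D_uE_n(x,u)$. Under the constant input $z_*$, the states starting in $W$ converge uniformly to $x_*$. By (H2), we can therefore fix $n$ so that $\delta(x,(z_*,\ldots,z_*))\neq0$ for all $x\in W$. Thus, for every $x\in W$, the analytic function $\delta(x,\cdot)$ on $\R^n$ is not identically zero.

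Put $J:=q+N+1$ and $H:=nJ$. Let $m_0$ be a nonperiodic point. Choose an open neighborhood $V$ of $m_0$ such that the sets $\phi^{t-H}(\overline V)$, $1\leq t\leq H$, are pairwise disjoint. Choose smooth functions $\chi_t:M\to[0,1]$, with disjoint supports, such that $\chi_t=1$ on $\phi^{t-H}(\overline V)$. For $\omega\in\mathcal B$ and $a\in(-1,1)^H$, let $\omega_a:=\omega+\sum_ta_t\chi_t$. Then
\[
u^H_{\omega_a}(m)=u^H_\omega(m)+a\qquad\text{for all } m\in V .
\]
Split $u^H_\omega(m)$ and $a$ into $J$ consecutive blocks $u^{(k)}(m)$ and $a^{(k)}$ of length $n$. For $(m,x)\in V\times W$, define
\[
x_0:=x,\qquad x_k:=E_n\big(x_{k-1},u^{(k)}(m)+a^{(k)}\big),\qquad h_k:=\delta\big(x_{k-1},u^{(k)}(m)+a^{(k)}\big).
\]
All the $x_k$ lie in $W$. The function $h_k$ depends only on $(m,x,a^{(1)},\ldots,a^{(k)})$, and it is analytic and not identically zero in $a^{(k)}$. It is $C^1$, and so are all its $a^{(k)}$-derivatives. Since $J>\dim(V\times W)$, Lemma \ref{count} shows that for almost every $a$ the functions $h_1,\ldots,h_J$ have no common zero in $V\times W$.

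Fix such an $a$. Given $m\in V$, take $x=f_{\omega_a}(\phi^{-H}m)\in W$. Some $h_k$ is nonzero, which means that $\omega_a$ steers at $\phi^{kn-H}m$ in $n$ steps. By \eqref{propagate}, it steers at $m$ in $H$ steps.

Thus, if $Y\subset V$ is a compact neighborhood of $m_0$, the functions that steer in $H$ steps at every point of $Y$ form an open and dense subset of $\mathcal B$. Countably many such sets $Y$ cover the nonperiodic points. The countably many periodic points are handled by Lemma \ref{periodic}(i), and $H\geq N$. Baire's Theorem now shows that $\mathcal R_H$ is dense in $\mathcal B$. \quad$\blacktriangledown$

\step{Step 3. Local control of the synchronization.}

\begin{lemma}\label{control}
Let $\omega\in\mathcal R_K$ and $j\geq0$. Let $V\subset M$ be an open set such that the sets $\phi^t(V)$, $-K\leq t\leq K+j$, are pairwise disjoint, and let $\chi$ be a smooth function with support in $V$. For every sufficiently small $g\in C^r(M,\R^N)$ there is $\omega_g\in C^r$, with $\omega_g\to\omega$ as $g\to0$, such that:
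\begin{description}
\item[(i)] $f_{\omega_g}=f_\omega+\chi g$ on $V$.
\item[(ii)] $\omega_g=\omega$ on $\phi^t(V)$ for $1\leq t\leq j$.
\item[(iii)] $f_{\omega_g}=f_\omega$ outside $\widehat V:=\bigcup_{-K<t\leq K+j}\phi^t(V)$.
\end{description}
\end{lemma}

\pf Let $\mathcal K$ be the compact set of the arguments in \eqref{window}, as $m$ ranges over $M$. The map
\[
(x,u,\xi)\longmapsto\big(x,\,u,\,E_K(x,u+D_uE_K(x,u)^\top\xi)\big),\qquad\xi\in\R^N,
\]
is injective on $\mathcal K\times\{0\}$. It is a local diffeomorphism at each point of that set, because $D_uE_K\,D_uE_K^\top$ is invertible on $\mathcal K$. It is therefore a diffeomorphism on a neighborhood of $\mathcal K\times\{0\}$. Inverting it, we obtain a smooth $\R^K$-valued map $\Gamma$, defined near $\mathcal G:=\{(x,u,E_K(x,u)):(x,u)\in\mathcal K\}$, such that
\[
E_K(x,\Gamma(x,u,y))=y,\qquad\text{and}\qquad\Gamma(x,u,y)=u\ \text{ on }\mathcal G .
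\]

For $m\in V$, write $x_t:=f_\omega(\phi^tm)$ and $z_t:=\omega(\phi^tm)$. We define new inputs $z'_t$ for $-K<t\leq K+j$, and let $x'_t$ be the states they produce starting from $x'_{-K}:=x_{-K}$. The inputs are, successively,
\begin{align*}
(z'_{1-K},\ldots,z'_0)&:=\Gamma\big(x_{-K},\,(z_{1-K},\ldots,z_0),\,x_0+\chi(m)g(m)\big),\\
z'_t&:=z_t\qquad(1\leq t\leq j),\\
(z'_{j+1},\ldots,z'_{j+K})&:=\Gamma\big(x'_j,\,(z_{j+1},\ldots,z_{j+K}),\,x_{j+K}\big).
\end{align*}
For small $g$, both arguments of $\Gamma$ are uniformly close to $\mathcal G$, so the definition makes sense. By construction,
\[
x'_0=x_0+\chi(m)g(m),\qquad x'_{K+j}=x_{K+j},
\]
and nothing changes if $m\notin\mathrm{supp}\,\chi$.

On $\widehat V$, set $\omega_g(\phi^tm):=z'_t$ and $f'(\phi^tm):=x'_t$. Elsewhere, set $\omega_g:=\omega$ and $f':=f_\omega$. These maps are $C^r$, since they differ from $\omega$ and $f_\omega$ only on a compact subset of $\widehat V$. Composition with a smooth map is continuous in the $C^r$ topology, so $\omega_g\to\omega$ as $g\to0$.

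The equation $f'=F(f'\circ\phi^{-1},\omega_g)$ holds on $\widehat V$ by construction, as $f'=f_\omega$ on $\phi^{-K}(V)$. If a point lies outside $\widehat V$, then its preimage under $\phi$ lies outside $\widehat V$ or in $\phi^{K+j}(V)$. In both cases $f'=f_\omega$ at the preimage, so the equation holds at that point too. By uniqueness, $f'=f_{\omega_g}$. \quad$\blacktriangledown$

\step{Step 4. Immersion and injectivity.} By Lemma \ref{steer}, it suffices to show that $\Em^r_F$ is dense in each $\mathcal R_K$. Fix $K$ and a nonperiodic point $m_0$. Given $j\geq0$, every small enough neighborhood $V$ of $m_0$ satisfies the hypothesis of Lemma \ref{control}. We take a compact neighborhood $Y\subset V$ of $m_0$ and a function $\chi$ equal to $1$ near $Y$. These choices will not depend on $\omega\in\mathcal R_K$.

\smallskip
\emph{Immersion near $m_0$.} Take $j=0$. Since $N\geq2q$, immersions are dense in $C^r(M,\R^N)$ by Whitney's Theorem \cite[Chapter 2]{Hirs76}. So there are arbitrarily small $g$ for which $f_\omega+g$ is an immersion, and then $f_{\omega_g}$ is immersive at each point of $Y$.

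\smallskip
\emph{Separation near $(m_0,m_0')$, when $m_0'$ is not on the orbit of $m_0$.} Take $j=0$, and take $V$ so small that $\widehat V$ misses a compact neighborhood $Y'$ of $m'_0$. Let $g$ be a constant $c\in\R^N$. For $(m,m')\in Y\times Y'$, the equality $f_{\omega_g}(m)=f_{\omega_g}(m')$ forces $c=f_\omega(m')-f_\omega(m)$. The image of $M\times M$ under a $C^1$ map into $\R^N$ is null, because $2q<N$. Hence almost every small $c$ separates all the pairs in $Y\times Y'$.

\smallskip
\emph{Separation near $(m_0,\phi^jm_0)$, when $j\geq1$.} Apply Lemma \ref{control} with this $j$ and a constant $g=c$. For $m,\tilde m\in Y$, the equality $f_{\omega_g}(m)=f_{\omega_g}(\phi^j\tilde m)$ reads
\[
c=E_j\big(f_\omega(\tilde m)+c,\,u^j_\omega(\phi^j\tilde m)\big)-f_\omega(m).
\]
The right-hand side is a contraction in $c$. By the implicit function theorem, its fixed point is a $C^1$ function of $(m,\tilde m)\in M\times M$, and the image of this function is again null. Hence almost every small $c$ separates all the pairs in $Y\times\phi^j(Y)$.

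\smallskip
Immersivity on a compact set is an open condition on $\omega$, and so is the separation of a compact set of pairs. We have just seen that the conditions considered above are also dense in $\mathcal R_K$. Up to order, every pair of distinct points that are not both periodic falls under one of the two separation cases. By second countability, countably many of these conditions account for all nonperiodic points and all such pairs. There remain countably many periodic points and pairs of periodic points, which are handled by Lemma \ref{periodic}(ii) and (iii). By Baire's Theorem, $f_\omega$ is an injective immersion for a dense set of $\omega\in\mathcal R_K$. \quad$\blacksquare$

\paragraph{Echo state network embeddings.}
We finish with the application to ESNs. Let $\sigma:\R\to\R$ be real analytic with $0<\sigma'\leq1$, acting componentwise on vectors, and fix any bias $b\in\R^N$. The hyperbolic tangent, the logistic function, and the identity are examples. For $\|A\|_2<1$, let $x_*$ be the unique solution of $x_*=\sigma(Ax_*+b)$, and put
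\[
D:=\mathrm{diag}\,\sigma'(Ax_*+b),\qquad\Delta(A,\bC):=\det\big(D\bC\,|\,(DA)D\bC\,|\cdots|\,(DA)^{N-1}D\bC\big).
\]
The function $\Delta$ does not depend on $\phi$. For $\sigma=\tanh$ and $b=0$, the condition $\Delta\neq0$ is simply the reachability of $(A,\bC)$.

\begin{corollary}[ESN embeddings]\label{esn}
Let $\phi\in\Diff^r(M)$ have at most countably many periodic points and satisfy condition {\rm(c)} of Theorem \ref{nonlinear}. Let $N\geq2q+1$ and $F(x,z)=\sigma(Ax+\bC z+b)$, with $(A,\bC)$ in $\mathcal P:=\{(A,\bC):\|A\|_2L^r<1\}$.
\begin{description}
\item[(i)] If $\Delta(A,\bC)\neq0$, then $f_\omega$ is an embedding for an open and dense set of $\omega\in C^r$.
\item[(ii)] The condition $\Delta\neq0$ holds on an open and dense subset of $\mathcal P$. If the entries of $A$ and $\bC$ are independent with atomless laws, it holds almost surely on the event $(A,\bC)\in\mathcal P$.
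\item[(iii)] The triples $(A,\bC,\omega)$ that give an embedding are open and dense in $\mathcal P\times C^r$. For a residual set of $\omega\in C^r$, the GS is an embedding for an open and dense set of $(A,\bC)\in\mathcal P$.
\end{description}
\end{corollary}

\pf (i) We have $\|D_xF\|_2\leq\|A\|_2$, so $F$ is $r$-contracting. The condition $\Delta\neq0$ is (H2) at $z_*=0$. It forces the matrix $(DA\,|\,D\bC)$, and hence $(A\,|\,\bC)$, to have rank $N$. At every point, $DF$ is the product of a positive diagonal matrix and $(A\,|\,\bC)$, so (H1) holds. Now apply Theorem \ref{nonlinear}.

(ii) By the implicit function theorem, $\Delta$ is analytic on the connected set $\{\|A\|_2<1\}\times\R^N$. If $A$ is one half of the lower shift matrix and $\bC=e_1$, then $(DA)^kD\bC$ is a positive multiple of $e_{k+1}$ for $k<N$. So $\Delta\not\equiv0$, and Lemma \ref{atomless} applies.

(iii) Openness follows from Proposition \ref{basic}(i), and density follows from (i) and (ii). For each member $\mathcal P_i$ of a countable base of nonempty open subsets of $\mathcal P$, the functions $\omega$ that give an embedding for some pair in $\mathcal P_i$ form an open and dense set. The intersection of these sets is the required residual set. \quad$\blacksquare$

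\medskip
For $r=1$, the set $\mathcal P$ contains the whole range of weights in \cite[Conjecture 2.3.4]{Hart20}, and part (iii) is the density statement left open there.

\section{Appendices}

\subsection{Regularity of the synchronization}\label{appreg}

We prove Proposition \ref{basic}(i) by the fibre contraction argument of \cite{Hirs77}; see also \cite{Grig21}. Since $\kappa<1$, the map $g\mapsto F(g\circ\phi^{-1},\omega)$ is a contraction of $C^0(M,\R^N)$. This gives existence, uniqueness, convergence, and continuous dependence in the $C^0$ topology.

Choose $L<\Lambda_0<\Lambda$ with $\kappa\Lambda^r<1$, and choose $n_0$ with $\|T\phi^{-n_0}\|_\infty\leq\Lambda_0^{n_0}$. In the metric $\sum_{j=0}^{n_0-1}\Lambda_0^{-2j}|T\phi^{-j}v|^2$ we have $\|T\phi^{-1}\|_\infty\leq\Lambda_0$. Approximating it, we obtain a smooth metric with $\|T\phi^{-1}\|_\infty\leq\Lambda$, and we use this metric below. For $1\leq k\leq r$, the chain rule gives
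\[
\nabla^kg_{n+1}=\mathcal L(g_n)\nabla^kg_n+\mathcal Q_k(g_n),\qquad\mathcal L(g)\tau:=D_xF(g\circ\phi^{-1},\omega)\,(\phi^{-1})^*\tau .
\]
The operator $\mathcal L(g)$ acts on continuous $\R^N$-valued $k$-tensors with norm at most $\kappa\Lambda^k<1$. Both $\mathcal L(g)$ and the remainder $\mathcal Q_k(g)$ depend continuously on $(g,\omega)\in C^{k-1}(M,\R^N)\times C^k$ and on the parameters of $F$.

Suppose inductively that $g_n\to f_\omega$ in $C^{k-1}$, and put $\tau:=(\mathbb I-\mathcal L(f_\omega))^{-1}\mathcal Q_k(f_\omega)$. Then
\[
\|\nabla^kg_{n+1}-\tau\|_\infty\leq\kappa\Lambda^k\|\nabla^kg_n-\tau\|_\infty+o(1).
\]
Hence $g_n\to f_\omega$ in $C^k$ and $\nabla^kf_\omega=\tau$. The formula for $\tau$ carries the continuous dependence from $C^{k-1}$ to $C^k$. \quad$\blacksquare$

\subsection{Two lemmas about analytic functions}

The first lemma is a triangular version of the lemma of Coron that is used in \cite{Andr06,Briv19}.

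\begin{lemma}\label{count}
Let $S$ be a second countable smooth manifold. For $k=1,\ldots,J$, let $\mathbb K_k$ be $\R$ or $\mathbb C$, let $\Omega_k\subset\mathbb K_k^{d_k}$ be open and connected, and let $h_k:S\times\Omega_1\times\cdots\times\Omega_k\to\mathbb K_k$. Assume that:
\begin{description}
\item[(i)] For all values of the other variables, $h_k$ is a $\mathbb K_k$-analytic function of $a_k\in\Omega_k$ that is not identically zero.
\item[(ii)] The function $h_k$ and all its derivatives with respect to $a_k$ are jointly $C^1$.
\end{description}
If $e:=\sum_k\dim_\R\mathbb K_k>\dim S$, then for almost every $a\in\Omega:=\prod_k\Omega_k$ the functions $h_1,\ldots,h_J$ have no common zero in $S$.
\end{lemma}

\pf At a common zero, each $h_k$ vanishes to finite order in $a_k$. So there is a multi-index $\alpha_k$ such that $\partial_{a_k}^{\alpha_k}h_k$ vanishes at the point but has nonzero gradient in $a_k$. The differential of $(\partial^{\alpha_k}_{a_k}h_k)_k$ with respect to $a$ is block triangular with surjective diagonal blocks, so it has real rank $e$.

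The common zeros therefore lie in a countable union, indexed by $(\alpha_k)_k$, of $C^1$ submanifolds of $S\times\Omega$ of real dimension $\dim S+\dim\Omega-e<\dim\Omega$. Each of them projects to a null subset of $\Omega$. \quad$\blacksquare$

\begin{lemma}\label{atomless}
Let $h\not\equiv0$ be real analytic on a connected open subset of $\R^d$. Its zero set is nowhere dense, and it is null for every product of atomless probability measures.
\end{lemma}

\pf The first claim is the identity theorem. For the second, the zero set is covered by the countably many Borel sets $\{\partial^\alpha h=0,\ \partial_i\partial^\alpha h\neq0\}$. Each of them meets every line parallel to the $i$th axis in a discrete, hence countable, set. Fubini's Theorem completes the proof. \quad$\blacksquare$

\end{document}
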